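\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcounter{n}
\numberwithin{n}{section}
\theoremstyle{plain}
\newtheorem{lemma}[n]{Lemma}
\newtheorem{theorem}[n]{Theorem}
\newtheorem{proposition}[n]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[n]{Definition}
\newtheorem{remark}[n]{Remark}

\renewcommand\phi\varphi
\renewcommand\epsilon\varepsilon
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Prob{\mathbb P}
\newcommand\one{\mathbf 1}
\newcommand\calB{\mathcal B}
\newcommand\calC{\mathcal C}
\newcommand\calD{\mathcal D}
\newcommand\calG{\mathcal G}
\newcommand\calZ{\mathcal Z}
\newcommand\osc{\operatorname{osc}}
\newcommand\Diam{\operatorname{Diam}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title[Localisation of tree-valued height functions]{Localisation of tree-valued height functions in two dimensions}
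\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Localisation, height functions, six-vertex model, graph homomorphisms, reflection positivity}

\begin{abstract}
We consider random graph homomorphisms from the square lattice to the $k$-regular tree, with a weight $c$ for each flat face. For $k=2$ this is the height function of the six-vertex model, which is delocalised when $1\leq c\leq 2$. We prove that the model is localised for every $k\geq 3$ and every $1<c\leq 2$: the distance from the height at a vertex to the boundary height has an exponential tail, uniformly in the domain. Thus, branching of the target destroys the rough phase at each of its finite temperatures. This was known at the integrable point $c=2$, where it follows from the discontinuity of the phase transition of the Potts model with $k^2$ colours. Our proof is not perturbative, and uses neither integrability nor crossing estimates. It does not reach the infinite-temperature point $c=1$.
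\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The roughening transition}

An integer-valued height function on a two-dimensional lattice typically has two phases. At low temperature it is \emph{localised}, which means that the height at a vertex stays tight as the boundary recedes. At high temperature it is \emph{delocalised}, or rough. The best understood example is the body-centred solid-on-solid model of van Beijeren~\cite{vB77}. Its configurations are the graph homomorphisms from the square lattice to $\Z$, and each face on which the configuration takes only two values receives a weight $c=e^\beta\geq1$. This is the height function of the six-vertex model with weights $(1,1,c)$. It is localised for $c>2$~\cite{GP23} and delocalised for $1\leq c\leq2$~\cite{CPST21,DKMO24,GL25}.

The definition makes sense when $\Z$ is replaced by the $k$-regular tree. Such height functions arise naturally: a homomorphism from the square lattice to a $k$-regular graph without four-cycles lifts to this tree~\cite{Cha17}, just as a proper three-colouring lifts to $\Z$. For $c=1$, their macroscopic behaviour is described by the variational principle of Menz and Tassy~\cite{MT20}, whose surface tension was shown to be strictly convex by Lammers and Tassy~\cite{LT24}. These results do not decide if the height function is rough. That question is the subject of this article.

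\subsection{Trees as targets: two competing heuristics}

A rough height function may be pictured as a family of nested level lines, present on all scales. Across each line the height takes a step of a random walk. This picture seems to make equal sense on a tree, and it suggests that the height escapes to infinity, even faster than it does on $\Z$.

On the other hand, a walk which escapes in a branching tree spends almost no time on any given geodesic. The position of the height \emph{along} that geodesic is then a field whose gradient nearly always vanishes. Such a field should be very stiff, and a stiff discrete field should have no long level lines. We show that the second heuristic prevails, by turning it into a proof by contradiction.

The proof has two main steps. We first show that a long level line can be exchanged, at polynomial cost, for a pair of \emph{vortices}: defects around which the height is translated along a geodesic. We then show that, if the model is delocalised, the weight of such a pair decays faster than any power of the distance. Long level lines are therefore absent, and the model is localised after all.

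\subsection{Methods and relations to previous works}

At $c=2$, the weight of a face is the number of its diagonals along which the height is constant. Expanding this sum yields the critical random-cluster model with cluster weight $k^2>4$. Localisation then follows from the discontinuity theorem of Duminil-Copin, Gagnebin, Harel, Manolescu, and Tassion~\cite{DGHMT21}; see also the short proof of Ray and Spinka~\cite{RS20}. For $c<2$ the same expansion has negative coefficients, and we know of no earlier result which covers all $k\geq3$ for any such $c$.

We use several known ideas. Positive association of the absolute value of a random homomorphism to $\Z$ is due to Benjamini, H\"aggstr\"om, and Mossel~\cite{BHM00}; we extend it to the distance to the root of a tree. The coupling of two percolations in Definition~\ref{def:links} is the analogue of a construction of Lis~\cite{Lis22} and of Glazman and Lammers~\cite{GL25}, and our cluster flips are of Edwards--Sokal type~\cite{ES88}. The upper bound on the weight of a vortex combines Gaussian domination~\cite{FSS76} and the chessboard estimate~\cite{FILS78} with a logarithmic test field, as in the work of McBryan and Spencer~\cite{MS77}. The versions that we need are proved below.

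\section{Definitions and main results}

\begin{definition}[The lattice]
The \emph{even} vertices are the points of $\Z^2$, and the \emph{odd} vertices are the points of $(\Z+\frac12)^2$. An \emph{edge} joins two vertices at Euclidean distance $1/\sqrt2$. The resulting graph is a rotated square lattice. The two diagonals of a face are called its \emph{bonds}. Each face has one even bond and one odd bond. Write $\Lambda_n:=[-n,n]^2\cap\Z^2$.
\end{definition}

\begin{definition}[Tree-valued height functions]
Let $T$ denote the $k$-regular tree, with graph distance $d$ and root $o$, and write $|u|:=d(u,o)$. A \emph{height function} is a map $h$ from vertices to $T$ which sends edges to edges. A face is \emph{flat} if $h$ is constant on each of its two bonds. Since $T$ has no cycles, $h$ is always constant on at least one of them. The \emph{weight} of $h$ on a finite set of faces is
\[
    w(h):=c^{-\#\{\text{faces which are not flat}\}}=\prod_{\text{bonds }xy}c^{-d(h(x),h(y))/2}.
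\]
A \emph{Gibbs measure} is a law on height functions whose conditional distribution on any finite set of vertices, given the other heights, is proportional to the weight on the faces meeting that set.
\end{definition}

\begin{definition}[Constant boundary conditions]
Let $\Lambda\subset\Z^2$ be finite. Consider the graph formed by $\Lambda$, its odd neighbours, and their even neighbours. Let $\gamma_\Lambda$ denote the probability measure on the height functions on this graph which equal $o$ at all even vertices outside $\Lambda$, proportional to the weight on the faces meeting $\Lambda$.
\end{definition}

\begin{theorem}[Localisation]\label{thm:main}
Let $k\geq3$ and $1<c\leq2$. There exists a constant $\theta=\theta(k,c)>0$ such that:
\begin{enumerate}
\item For every finite $\Lambda\subset\Z^2$, every $x\in\Lambda$, and every $n\geq1$,
\[
    \gamma_\Lambda\big(|h(x)|\geq2n\big)\leq(1+\theta)^{1-n},
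\]
\item There is a Gibbs measure which is invariant under the translations of $\Z^2$ and satisfies the same bound at every even vertex.
\end{enumerate}
\end{theorem}

Applying automorphisms of $T$ to this measure gives infinitely many distinct translation-invariant Gibbs measures. For $k=2$ the theorem is false for every $c$ in the stated range.

\begin{remark}[The range of parameters]
Each of the three hypotheses enters at one place.
\begin{enumerate}
\item The condition $k\geq3$ is used to choose the direction of the vortex, in~\eqref{eq:direction}.
\item The condition $c\leq2$ is used in Definition~\ref{def:links}. We do not treat $c>2$, where the integer-valued model is already localised.
\item The condition $c>1$ is used in Lemma~\ref{lem:factor}. We expect that the theorem also holds for uniform homomorphisms, that is, for $c=1$, but we have not proved this.
\end{enumerate}
\end{remark}

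From now on $k\geq3$ and $c\in(1,2]$ are fixed, and $C,C_0,C_1,\dots$ denote constants which depend only on $k$ and $c$.

\section{Monotonicity and open circuits}

We shall also work on the torus obtained by dividing the lattice by $L\Z^2$, where $L$ is even. It has $L^2$ vertices of each parity. Let $Z\geq1$ denote the total weight of the height functions on the torus with $h(z)=o$, where $z$ is a given vertex, and let $\mu^z$ denote the associated probability measure. The translation by $(\frac12,\frac12)$ is a symmetry of the model, so that $Z$ does not depend on $z$, even through its parity. The probability of an event which is invariant under the automorphisms of $T$ does not depend on $z$ either, and we then write $\mu$ for $\mu^z$.

In this section $\nu$ denotes either $\mu^z$ with $z$ even, or $\gamma_\Delta$ for some finite $\Delta\subset\Z^2$. The even vertices whose height is prescribed are called \emph{pinned}.

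\begin{definition}[Levels]
Set $\ell(x):=|h(x)|$ for each vertex $x$. For a bond $xy$, let $m$ denote the distance from $o$ to the last common ancestor of $h(x)$ and $h(y)$. The weight of this bond is
\[
    c^{-(\ell(x)+\ell(y))/2}\sum_{j=0}^m t_j;\qquad t_0:=1,\quad t_j:=c^j-c^{j-1}\quad(j\geq1).
\]
Given $h$, sample the levels of the bonds independently, with $\ell(xy)=j$ having probability $t_jc^{-m}$ for $0\leq j\leq m$.
\end{definition}

\begin{lemma}\label{lem:fkg}
The law of $\ell$ in $\nu$ satisfies $\nu(\ell\vee\ell')\nu(\ell\wedge\ell')\geq\nu(\ell)\nu(\ell')$.
\end{lemma}

\begin{proof}
The possible values of $\ell$ are the nonnegative integer-valued functions which vanish at the pinned vertices, change by one along each edge, and satisfy $\ell(xy)\leq\ell(x)\wedge\ell(y)$. They form a finite distributive lattice.

For $j\geq1$, let $N_j(\ell)$ denote the number of components of the set of vertices of level at least $j$, where we may move along edges and along bonds of level at least $j$. On each component, the ancestor of $h$ in generation $j$ is constant. Conversely, we obtain each height function compatible with $\ell$ exactly once by choosing these ancestors, one generation at a time. Hence $\nu(\ell)$ is proportional to
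\[
    k^{N_1(\ell)}\prod_{j\geq2}(k-1)^{N_j(\ell)}\prod_{\text{bonds }xy}t_{\ell(xy)}\,c^{-(\ell(x)+\ell(y))/2}.
\]
The last product factorises over the coordinates of $\ell$. It therefore suffices to prove that each $N_j$ is supermodular.

Call a vertex or a bond \emph{primary} if it has the parity of $j$. Define a multigraph on the set of all primary vertices as follows. For each non-primary vertex of level at least $j$, join its neighbours pairwise. For each primary bond of level at least $j$, join its endpoints.

A non-primary vertex of level at least $j$ has level at least $j+1$, so all its neighbours have level at least $j$. In particular, the endpoints of a non-primary bond of level at least $j$ are already connected through a common neighbour. The number of components of the multigraph is therefore
\[
    N_j(\ell)+\#\{x\text{ primary}:\ell(x)<j\}.
\]
The second term is modular. The operations $\vee$ and $\wedge$ correspond to the union and the intersection of multigraphs, and the number of components is a supermodular function of the edge set. This proves the lemma.
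\end{proof}

By the FKG inequality~\cite{FKG71}, decreasing functions of $\ell$ are positively correlated. For a set $\Lambda$ of even vertices, the \emph{exterior levels} are the levels of the even vertices outside $\Lambda$ and of the bonds of the faces not meeting $\Lambda$.

\begin{lemma}\label{lem:domination}
Let $\Lambda$ be a set of unpinned even vertices; on the torus, let it be a box of side less than $L/2$. Conditional on the exterior levels, the law of the levels in and around $\Lambda$ under $\nu$ stochastically dominates their law under $\gamma_\Lambda$.
\end{lemma}

\begin{proof}
If all exterior levels vanish, then the faces not meeting $\Lambda$ have constant weight, and the conditional law is $\gamma_\Lambda$. If $\ell$ has some given exterior levels and $\ell'$ has vanishing ones, then the same is true for $\ell\vee\ell'$ and $\ell\wedge\ell'$ respectively. Lemma~\ref{lem:fkg} thus verifies the hypothesis of Holley's inequality for the two conditional laws~\cite{Hol74,AD78}.
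\end{proof}

In particular, $\theta_n:=\gamma_{\Lambda_n}(h(0)=o)>0$ is non-increasing in $n$. Its limit $\theta$ satisfies
\begin{equation}\label{eq:theta}
    \gamma_\Lambda(h(x)=o)\geq\theta\qquad\text{for all finite $\Lambda\subset\Z^2$ and all $x\in\Lambda$.}
\end{equation}
Our main task is to prove that $\theta>0$.

\begin{definition}[Links and open bonds]\label{def:links}
Given $h$, declare each bond on which $h$ is constant to be \emph{linked} with probability $1-1/c$. Do this independently for different faces, and in such a way that the two bonds of a face are never both linked. This is possible because $1-1/c\leq1/2$. A bond is \emph{open} if $h$ is constant on it and the other bond of its face is not linked. Write $\omega$ for the set of open even bonds, and $\omega_o\subset\omega$ for those on which $h$ equals $o$.
\end{definition}

Every face has at least one open bond. If we record only the links of one parity, then a bond $xy$ of that parity contributes to the joint weight the factor
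\begin{equation}\label{eq:ES}
    1/c\quad\text{if it is not linked},\qquad (1-1/c)\one_{h(x)=h(y)}\quad\text{if it is linked.}
\end{equation}
In a face whose two even vertices have height $o$, the odd bond is linked with the same conditional probability with which it has level one. We may therefore realise $\omega_o$, jointly with $h$, as the set of even bonds such that $\ell$ vanishes at both endpoints and on the crossing odd bond. In this way, $\omega_o$ is a decreasing function of $\ell$.

\begin{lemma}\label{lem:circuit}
Let $\pi$ be a simple circuit of even bonds which surrounds the even vertex $x$. Let $\Lambda$ and $\Delta$ both contain all even vertices on and inside $\pi$. In $\gamma_\Delta$, condition on the heights and odd links outside $\pi$, and on the event that $\pi$ is open with height $v$. Then $h(x)=v$ with conditional probability at least $\gamma_\Lambda(h(x)=o)$.
\end{lemma}

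\begin{proof}
By~\eqref{eq:ES}, the faces along $\pi$ have constant weight, so that the inside and the outside of $\pi$ are independent. Up to an automorphism sending $v$ to $o$, the law of the inside is the same as in $\gamma_\Lambda(\,\cdot\,|\,\pi\subset\omega_o)$. The events $\{\pi\subset\omega_o\}$ and $\{h(x)=o\}$ are both decreasing, and the FKG inequality applies.
\end{proof}

\section{Gaussian domination in the presence of defects}

We work on the torus, which we divide into the unit squares centred at the even vertices. These squares are called \emph{cells} and are identified with their centres. Their corners are the odd vertices.

Fix a finite set $B\subset T$. A \emph{state} of a cell consists of a height $u\in B$ for its centre, and a neighbour of $u$ for each of its four corners. Different cells may assign different heights to a common corner. For an even bond $s=xx'$, the state of $x$ determines a triple $\xi=(u;v_1,v_2)$, where $v_1$ and $v_2$ are its heights at the two corners shared with $x'$. The state of $x'$ similarly determines $\xi'=(u';v_1',v_2')$. Set
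\[
    M(\xi,\xi'):=\one_{(v_1,v_2)=(v_1',v_2')}\,c^{-\one_{v_1\neq v_2}-\one_{u\neq u'}}\in[0,1].
\]
The product of these kernels over all even bonds equals $w(h)$ if the states come from a height function $h$, and vanishes otherwise.

\begin{definition}[Defects]
A \emph{system with defects} assigns to each even bond an orientation $s=xx'$ and a kernel $M_s$ of one of two types. Either $M_s\equiv1$, in which case $s$ is \emph{cut}, or
\[
    M_s(\xi,\xi')=M(\xi,\sigma_s\xi')\exp\big[\phi_s(\sigma_su')-\phi_s(u)\big]
\]
for an automorphism $\sigma_s$ of $T$, the \emph{twist}, and a function $\phi_s:T\to\R$, the \emph{tilt}. In the second case, write $\phi_{s,x}:=\phi_s$ and $\phi_{s,x'}:=\phi_s\circ\sigma_s$. A cell is \emph{damaged} if it is incident to a cut bond, and we require that all tilts at damaged cells vanish. The partition function $\calZ$ is the sum of $\prod_sM_s$ over the states of all cells.
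\end{definition}

Write $\osc_v\phi$ for the difference between the maximum and the minimum of $\phi$ over the neighbours of $v\in T$.

\begin{lemma}\label{lem:factor}
For any $\phi:T\to\R$, there are vectors $F(\xi)$ and $F'(\xi)$ in a real Hilbert space such that
\begin{align*}
    \langle F(\xi),F'(\xi')\rangle&=M(\xi,\xi')e^{\phi(u')-\phi(u)},\\
    \langle F(\xi),F(\xi')\rangle=\langle F'(\xi),F'(\xi')\rangle&=M(\xi,\xi')\exp\big[C\one_{v_1=v_2}(\osc_{v_1}\phi)^2\big].
\end{align*}
\end{lemma}

\begin{proof}
All these kernels are block diagonal, with blocks indexed by $(v_1,v_2)$. If $v_1\neq v_2$, then $u=u'$ is their unique common neighbour, and there is nothing to prove.

If $v_1=v_2=v$, then the block of $M$ is the $k\times k$ matrix $A$ with entries $1$ on the diagonal and $1/c$ elsewhere. It is positive definite because $c>1$. Let $\delta:=\osc_v\phi$, and let $\Phi$ denote the diagonal matrix of the values of $\phi$ at the neighbours of $v$. After subtracting a constant we have $\|\Phi\|\leq\delta$. Set
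\[
    X:=A^{-1/2}e^{-\Phi}Ae^{\Phi}A^{-1/2}.
\]
For $\delta\leq1$ we have $X=I+A^{-1/2}(A\Phi-\Phi A)A^{-1/2}+O(\delta^2)$. The middle term is antisymmetric, so that $X^\top X=I+O(\delta^2)$. For $\delta\geq1$ we use that $\|X\|\leq Ce^{2\delta}$. In both cases $\|X\|\leq\lambda:=e^{C\delta^2}$ for a suitable constant $C$.

The block matrices
\[
    V:=\begin{pmatrix}I\\0\end{pmatrix},\qquad
    V':=\begin{pmatrix}X/\lambda\\(I-X^\top X/\lambda^2)^{1/2}\end{pmatrix}
\]
are isometries with $V^\top V'=X/\lambda$. The columns of $\sqrt\lambda\,VA^{1/2}$ and $\sqrt\lambda\,V'A^{1/2}$ are the required vectors.
\end{proof}

For a function $U:T\to[0,\infty)$, define
\[
    \zeta(U):=\sum_hw(h)\exp\Big[\sum_{y\text{ odd}}U(h(y))\Big],
\]
where the sum runs over the height functions on the torus which send all even vertices into $B$. Note that $\zeta(0)\leq|B|Z$.

\begin{proposition}\label{prop:GD}
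A system with $m$ damaged cells satisfies
\[
    \calZ\leq(k^4|B|)^m\prod_{x\text{ not damaged}}\zeta(U_x)^{1/L^2};\qquad
    U_x(v):=C_0\sum_{s\ni x}(\osc_v\phi_{s,x})^2.
\]
\end{proposition}

\begin{proof}
Each kernel may be written as $M_s(\xi,\xi')=\langle F_{s,x}(\xi),F_{s,x'}(\xi')\rangle$ in a finite-dimensional space. For a cut bond, take the constant $1$ on both sides. Otherwise take $F(\xi)$ and $F'(\sigma_s\xi')$ from Lemma~\ref{lem:factor}. Associate with each cell $x$ the tensor obtained by summing $\bigotimes_{s\ni x}F_{s,x}$ over its states. Then $\calZ$ is the contraction of these tensors along the even bonds.

Contracting the horizontal bonds gives $\calZ=\Tr(R_1\cdots R_L)$, with one operator for each row. H\"older's inequality for Schatten norms gives
\[
    \calZ\leq\prod_i\big(\Tr(R_i^\top R_i)^{L/2}\big)^{1/L}.
\]
The $i$-th trace is the contraction in which row $i$ alternates with its mirror image. Apply the same inequality to the columns of this new network. We obtain $\calZ\leq\prod_x\calZ_x^{1/L^2}$, where $\calZ_x$ is the contraction in which the torus is tiled with the successive mirror images of the single cell $x$.

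In $\calZ_x$, each bond carries a kernel $\langle F_{s,x}(\xi),F_{s,x}(\xi')\rangle$ with $s\ni x$. Since $M$ is invariant under automorphisms, this kernel equals
\[
    M(\xi,\xi')\exp\big[C\one_{v_1=v_2}(\osc_{v_1}\phi_{s,x})^2\big]
\]
unless $s$ is cut. In particular, the twists have disappeared. Each odd vertex belongs to four faces, and so $\calZ_x\leq\zeta(U_x)$ with $C_0:=4C$ if $x$ is not damaged. If $x$ is damaged, then all kernels lie in $[0,1]$, and $\calZ_x\leq(k^4|B|)^{L^2}$.
\end{proof}

We first use the proposition to show that $B$ may be taken of polynomial size. Let $\Diam(h)$ denote the largest distance between the heights of two even vertices.

\begin{lemma}\label{lem:range}
We have $\mu(\Diam(h)>C_1\log L)\leq L^{-6}$.
\end{lemma}

\begin{proof}
Fix two even vertices $x$ and $y$. There is a unit flow $\iota$ from $x$ to $y$ along the even bonds with $\sum_s\iota_s^2\leq C\log L$, by the usual bound on the effective resistance of the torus. Let $\kappa:=1+\log k$, and let $B$ be the ball of radius $n$ around $o$, so that $|B|\leq k^{n+1}$.

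Consider the system with no cuts or twists, and with tilts $\phi_s(u):=\kappa\iota_s|u|$. The tilts add up to $\kappa(|h(y)|-|h(x)|)$. Keeping only the height functions with $h(x)=o$ gives
\[
    \calZ\geq e^{\kappa n}Z\,\mu\big(\Diam(h)=d(h(x),h(y))=n\big).
\]
On the other hand $\osc_v\phi_s\leq2\kappa|\iota_s|$, and Proposition~\ref{prop:GD} gives $\calZ\leq|B|ZL^C$. The probability in the display is therefore at most $kL^Ce^{-n}$. Now sum over $x$, $y$, and $n>C_1\log L$, with $C_1$ large.
\end{proof}

The next lemma is the only place where delocalisation is used. It says that a small reward at a few vertices of the tree has no effect to first order.

\begin{lemma}\label{lem:pinning}
Suppose that $\theta=0$. For each $\epsilon>0$ there are $\tau_0>0$ and $L_0$ such that
\[
    \zeta(\tau\one_W)\leq(|B|+L^2)\,Z\,e^{\epsilon\tau L^2}
\]
for all $L\geq L_0$, all $0\leq\tau\leq\tau_0$, all $B$, and all $W\subset T$ with $|W|\leq8$.
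\end{lemma}

\begin{proof}
By H\"older's inequality it suffices to consider $W=\{v\}$, at the cost of dividing $\epsilon$ and $\tau_0$ by eight. The height functions in which no odd vertex has height $v$ contribute at most $|B|Z$. For the others, we sum over an odd vertex of height $v$. After exchanging the two parities and moving $v$ to $o$, their contribution is at most $L^2Z\mu^0(e^{\tau N})$, where $N$ is the number of even vertices of level zero.

Choose $n$ with $\theta_n\leq\epsilon/4$, and set $m:=(4n+1)^2$. By greedy colouring, the even vertices outside $\Lambda_n$ may be split into classes $I_1,\dots,I_m$, such that the vertices of each class are at $\ell^\infty$-distance more than $2n$ from each other. Let $N^i$ count the vertices of level zero in $I_i$.

By Lemma~\ref{lem:domination} applied to $x+\Lambda_n$, each $x\in I_i$ has level zero with probability at most $\epsilon/4$, conditional on the levels of the other vertices in $I_i$. For $\tau\leq1/m$, it follows that
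\[
    \mu^0\big(e^{m\tau N^i}\big)\leq\exp\big[\tfrac\epsilon4(e^{m\tau}-1)|I_i|\big]\leq\exp\big[\tfrac\epsilon2m\tau|I_i|\big].
\]
H\"older's inequality gives $\mu^0(e^{\tau N})\leq\exp[\tau|\Lambda_n|+\frac\epsilon2\tau L^2]$. This is at most $e^{\epsilon\tau L^2}$ for large $L$.
\end{proof}

\section{Long interfaces create vortices}

View $\omega$ as a bond percolation on $\Z^2$. Its dual $\omega^*$ consists of the odd bonds which cross no bond of $\omega$. All bonds of $\omega^*$ are open, because every face has an open bond.

An \emph{interface} is one of the disjoint simple curves which separate $\omega$ from $\omega^*$. It passes through the midpoints of a sequence of edges $x_iy_i$, with $x_i$ even and $y_i$ odd. At each step, either $y_{i+1}=y_i$ and $x_ix_{i+1}\in\omega$, or $x_{i+1}=x_i$ and $y_iy_{i+1}\in\omega^*$. In both cases the curve runs alongside an open bond and crosses the other bond of the same face. Consequently:
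\begin{itemize}
\item The heights $h(x_i)$ and $h(y_i)$ do not depend on $i$,
\item An interface crosses no linked bond.
\end{itemize}

Let $L=100r$, and let $\calB$ denote the event that some interface on the torus has a piece whose even vertices $x_i$ form a set of $\ell^\infty$-diameter at least $r$.

\begin{proposition}\label{prop:vortex}
If $\theta=0$, then $\mu(\calB)\leq2L^{-6}$ for all large $r$.
\end{proposition}

For adjacent $u,v\in T$, write $T(u|v)$ for the half-tree of the vertices which are closer to $u$ than to $v$.

\begin{proof}
The proof involves a large number $\kappa$ and an integer $n_0\geq20$. They do not depend on $r$, and are chosen at the end. Write
\[
    \Sigma:=\sum_{n_0\leq n\leq r/2}\frac1n;\qquad p_n:=(-5,n)\in\Z^2.
\]

\emph{Step 1: fixing the geometry.}
On $\calB$, take a shortest piece of diameter $r$. Its first and last even vertices differ by $r$ in one coordinate. Up to a symmetry of the torus, it therefore runs from $(0,0)$ to $(r,j)$ for some $|j|\leq r$, its even vertices lie in $[0,r]\times[-r,r]$, and its odd vertices are on its left. We work in $\mu^0$. Then the even vertices of the piece have height $o$, and its odd vertices have some height $a$ adjacent to $o$.

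Let $a'\neq a$ be a neighbour of $o$, and let $b\neq o$ be a neighbour of $a$. Thus $a',o,a,b$ is a path in $T$. Set
\[
    \chi:=\one_{T(o|a')}-\one_{T(b|a)},
\]
which is the indicator of the complement of $T(a'|o)\cup T(b|a)$. If $a'$ and $b$ are chosen uniformly at random, then any given $u\in T$ satisfies $\chi(u)=0$ with probability at most $1/(k-1)\leq1/2$. Hence, for every $h$, some choice of $a'$ and $b$ satisfies
\begin{equation}\label{eq:direction}
    \sum_{n_0\leq n\leq r/2}\frac{\chi(h(p_n))}n\geq\frac\Sigma2.
\end{equation}

Now fix $j$, $a$, $a'$, and $b$. Let $\calG$ denote the event that there is a piece of interface as above, that~\eqref{eq:direction} holds, and that $\Diam(h)\leq C_1\log L$. Lemma~\ref{lem:range} and a union bound give
\begin{equation}\label{eq:union}
    \mu(\calB)\leq L^{-6}+CL^3\max_{j,a,a',b}\mu^0(\calG).
\end{equation}

\emph{Step 2: two reflections.}
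Let $\sigma_a$ be the involutive automorphism of $T$ obtained by swapping the branches of $o$ and $b$ at $a$. Let $\sigma_o$ similarly swap the branches of $a$ and $a'$ at $o$. Then
\begin{equation}\label{eq:halftrees}
    \sigma_aT(o|a)=T(b|a),\qquad\sigma_oT(o|a)=T(o|a').
\end{equation}

Let $Q$ denote the set of cells with centre in $[-5,r+5]\times[-2r,2r]$. The two \emph{holes} are the sets of cells within $\ell^\infty$-distance $10$ of $(0,0)$ and of $(r,j)$. Let $D$ denote $Q$ with the holes removed. It is a rectangle with a notch in each vertical side.

We regard $D$ as a graph, whose vertices are the centres and corners of its cells. Its edges join these centres to their corners, and its faces are those whose even bond joins two cells of $D$. Write $w_D$ for the weight on these faces. The cells of $D$ on the boundary of $Q$ form an upper arc and a lower arc. Let $\Gamma^+$ and $\Gamma^-$ denote the sets of centres and corners of the cells in these two arcs.

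Define two random sets of vertices of $D$:
\begin{itemize}
\item $K^+$ is the union of $\Gamma^+$ and the components of $\{h\neq a\}$ which meet it, where we move along the edges and the linked even bonds of $D$,
\item $K^-$ is the union of $\Gamma^-$ and the components of $\{h\neq o\}$ which meet it, where we move along the edges and the linked odd bonds of $D$.
\end{itemize}
Call a pair of sets $S=(S^+,S^-)$ \emph{separated} if no edge or face of $D$ meets both.

On $\calG$, the pair $K=(K^+,K^-)$ is separated. Indeed, the interface contains a curve which crosses $D$ from the left notch to the right notch. It has $\Gamma^+$ and its vertices $y_i$ above it, and $\Gamma^-$ and its vertices $x_i$ below it. It crosses no linked bond, and each edge that it crosses has the heights $o$ and $a$ at its ends. Therefore $K^+$ lies above the curve, $K^-$ lies below it, and neither contains any $x_i$ or $y_i$. An edge crossed by the curve has both its vertices among the $x_i$ and $y_i$, and a face crossed by the curve has at least three. Neither can meet both $K^+$ and $K^-$.

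Let $g$ denote the restriction of $h$ to $D$, and let $S$ be a separated pair with $\Prob(K=S|g)>0$, where $\Prob$ refers to the randomness of the links. Define $g^S$ by applying $\sigma_a$ to the heights on $S^+$ and $\sigma_o$ to the heights on $S^-$. We claim that $g^S$ is a height function on $D$, and that
\begin{equation}\label{eq:flip}
    w_D(g)\,\Prob(K=S|g)=w_D(g^S)\,\Prob(K=S|g^S).
\end{equation}

To see this, record only the even links, and apply $\sigma_a$ on $K^+$. This produces a height function, since $\sigma_a$ fixes $a$. It preserves the set $\{g=a\}$, and hence $K^+$, so that it is an involution. It preserves equality of the heights along the linked even bonds. It also preserves equality and inequality along every odd bond, because the endpoints of such a bond have a common even neighbour, whose height is not $a$. By~\eqref{eq:ES}, the quantity $w_D(g)\Prob(K^+=S^+|g)$ is thus invariant under applying $\sigma_a$ on $S^+$. The same argument applies to $K^-$ and $\sigma_o$, with the parities exchanged.

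The event $\{K^\pm=S^\pm\}$ depends only on the edges and faces meeting $S^\pm$. As $S$ is separated, the two events are independent given $g$, and the reflection on one set does not affect the conditional probability of the event for the other. This proves~\eqref{eq:flip}.

\emph{Step 3: the vortex.}
Let $B$ be the ball of radius $C_1\log L+2$ around $o$, and define a system with defects as follows.
\begin{itemize}
\item All even bonds incident to a hole are cut.
\item The remaining bonds between $Q$ and its complement are oriented into $Q$. They have the twist $\sigma_a$ along the upper arc and $\sigma_o$ along the lower arc. There are no other twists.
\item For $n_0\leq n\leq r/2$, consider the $8n$ even bonds on the boundary of $[-n,n]^2$. Those with both endpoints in $Q$ have the tilt $\pm\frac\kappa n\one_{T(o|a)}$, and the others have the tilt $\pm\frac\kappa n\one_{T(o|a')}$. The sign is positive if and only if the bond is oriented clockwise. There are no other tilts.
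\end{itemize}

Given $h$ and $S$ as in Step~2, give the cells of $D$ their states in $g^S$, and all other cells their states in $h$. On the boundary of $Q$, the twists undo the reflections. Since $M\leq1$, the weight of this configuration without the tilts is at least $w(h)w_D(g^S)/w_D(g)$.

We now add up the tilts on the $n$-th square. In the clockwise direction, it runs from $p_{-n}\in\Gamma^-$ to $p_n\in\Gamma^+$ outside $Q$, and returns inside $Q$. Both parts telescope, and the total is $\kappa/n$ times
\[
    \one_{T(o|a')}(h(p_n))-\one_{T(o|a')}(h(p_{-n}))+\one_{T(o|a)}(\sigma_oh(p_{-n}))-\one_{T(o|a)}(\sigma_ah(p_n)).
\]
By~\eqref{eq:halftrees} the two middle terms cancel, and the rest equals $\chi(h(p_n))$. If~\eqref{eq:direction} holds, then the tilts multiply the weight by at least $e^{\kappa\Sigma/2}$. In that case~\eqref{eq:flip} gives
\[
    w(h)\,\Prob(K=S|g)\leq e^{-\kappa\Sigma/2}\,\Prob(K=S|g^S)\prod_sM_s,
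\]
where the kernels are evaluated in the new configuration.

Sum this inequality over the separated pairs $S$, and over the $h$ which satisfy $h(0)=o$, the bound on the diameter, and~\eqref{eq:direction}. The new configuration has all its even heights in $B$, and it determines $h$ once $S$ is given. For each new configuration, the probabilities on the right add up to at most one over $S$. We conclude that
\begin{equation}\label{eq:lower}
    Z\mu^0(\calG)\leq e^{-\kappa\Sigma/2}\calZ.
\end{equation}

\emph{Step 4: the cost of the vortex.}
The indicator of a half-tree $T(u|v)$ has zero oscillation at every vertex other than $u$ and $v$. Hence $U_x\leq2C_0(\kappa/n)^2\one_{W_x}$ for some set $W_x$ with $|W_x|\leq8$ if $x$ lies on the $n$-th square, and $U_x=0$ if $x$ lies on none of the squares.

Apply Lemma~\ref{lem:pinning} with $\epsilon:=1/(64C_0\kappa)$, and choose $n_0$ so large that $2C_0(\kappa/n_0)^2\leq\tau_0$. The number of damaged cells is bounded by an absolute constant, and $|B|\leq L^C$. For large $r$, Proposition~\ref{prop:GD} gives
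\[
    \calZ\leq L^{C_2}Z\exp\Big[\epsilon\sum_{n_0\leq n\leq r/2}8n\cdot2C_0\frac{\kappa^2}{n^2}\Big]=L^{C_2}Ze^{\kappa\Sigma/4}.
\]
The exponent $C_2$ does not depend on $\kappa$ or $n_0$. For large $r$ we have $\Sigma\geq\frac12\log L$, and then~\eqref{eq:lower} gives $\mu^0(\calG)\leq L^{C_2-\kappa/8}$. The proposition follows from~\eqref{eq:union} by choosing $\kappa:=8(C_2+10)$.
\end{proof}

\section{Localisation of the height function}

\begin{proposition}\label{prop:theta}
We have $\theta>0$.
\end{proposition}

\begin{proof}
Suppose that $\theta=0$, and let $r$ be large. If an annulus contains no circuit of $\omega$ or $\omega^*$ around its hole, then it is crossed by both $\omega^*$ and $\omega$, and hence by an interface. On the complement of $\calB$, each of the annuli
\[
    [-30r,30r]^2\setminus[-20r,20r]^2\qquad\text{and}\qquad[-5r,5r]^2\setminus[-2r,2r]^2
\]
therefore contains such a circuit.

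All these circuits are open, and the law of the open bonds is invariant under the translation by $(\frac12,\frac12)$. By Proposition~\ref{prop:vortex}, the probability that $\omega$ has a circuit around the origin in $\Lambda_{40r}\setminus\Lambda_{15r}$ is thus at least $1/3$. We may then find an even vertex $z$ such that the event $\calC$, that $z$ lies on such a circuit, has probability at least $1/(3L^2)$.

We work in $\mu^z$. The event $\calC$ now concerns $\omega_o$, and is determined by the exterior levels of $\Lambda_{10r}$. Let $\calD$ denote the decreasing event that $\omega_o$ has a circuit around the origin in $\Lambda_{5r}$.

We have $\calC\setminus\calB\subset\calD$. Indeed, on $\calC\setminus\calB$, no interface separates the circuit in the small annulus from the circuit through $z$, since such an interface would surround $\Lambda_{2r}$. The two circuits thus belong to the same cluster of $\omega$, on which the height is $o$. Lemma~\ref{lem:domination} now gives
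\[
    \frac{1-\gamma_{\Lambda_{10r}}(\calD)}{3L^2}\leq\mu^z(\calC\setminus\calD)\leq\mu(\calB)\leq2L^{-6},
\]
so that $\gamma_{\Lambda_{10r}}(\calD)\geq1-1/r$.

Condition on the outermost circuit which realises $\calD$, and apply Lemma~\ref{lem:circuit}. This yields
\[
    \theta_{10r}\geq(1-1/r)\,\theta_{5r}
\]
for all large $r$. Iterating along $r=2^ir_0$ gives $\theta\geq\theta_{5r_0}\prod_{i\geq0}(1-2^{-i}/r_0)>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the first statement. Fix $\Lambda$, a vertex $x\in\Lambda$, and an even integer $j\geq2$. Suppose that $|h(x)|\geq j+2$, and let $v$ denote the ancestor of $h(x)$ with $|v|=j$. Consider the component of $x$ in $\{h\neq v\}$, where we move along edges and linked odd bonds. All its heights are strict descendants of $v$, so that all even vertices in or next to it belong to $\Lambda$.

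The odd vertices of this component are connected through odd bonds, and include the four neighbours of $x$. Their outer boundary is a circuit of even bonds in $\Lambda$ around $x$. Each bond of this circuit crosses an odd bond with exactly one endpoint in the component. That odd bond is not linked, and both even vertices of its face have height $v$. The circuit is therefore open, with height $v$.

Condition on the outermost open even circuit in $\Lambda$ around $x$ whose height is at distance $j$ from $o$, whenever there is one. By Lemma~\ref{lem:circuit} and~\eqref{eq:theta}, the height at $x$ equals the height of this circuit with conditional probability at least $\theta$. Thus
\[
    \gamma_\Lambda(|h(x)|=j)\geq\theta\,\gamma_\Lambda(|h(x)|\geq j+2).
\]
This means that $\gamma_\Lambda(|h(x)|\geq j+2)\leq(1+\theta)^{-1}\gamma_\Lambda(|h(x)|\geq j)$. The first statement follows by induction, and $\theta>0$ by Proposition~\ref{prop:theta}.

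For the second statement, average $\gamma_{\Lambda_{2n}}$ over the translations by the elements of $\Lambda_n$. By the first statement, the resulting sequence of measures is tight. Every subsequential limit is invariant under $\Z^2$ and satisfies the same tail bound. It is a Gibbs measure because the interaction has finite range.
\end{proof}

\end{document}
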